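\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{bbm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the sharp lower bound for non-local approximations of the total variation
\footnote{{\it Keywords\,}: Function of bounded variation, non-local functional,
Cantor part, variation function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lahti's sharp lower bound for the liminf of the
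Brezis--Seeger--Van Schaftingen--Yung functionals of a function of bounded variation.
On the real line, one change of variables followed by Fatou's lemma handles the
absolutely continuous, Cantor, and jump parts simultaneously.
\end{abstract}

\section{Introduction}

The total variation of a function can be estimated by measuring the superlevel sets of its
difference quotients. Given $\gamma,\lambda>0$, an open set $\Om\subset\R^n$, and a measurable
function $f\colon\Om\to\R$, put
\[
E_{\gamma,\lambda}(f,\Om)
:=\left\{(x,y)\in\Om\times\Om\colon |f(x)-f(y)|>\lambda|x-y|^{1+\gamma}\right\}
\]
and
\[
F_{\gamma,\lambda}(f,\Om):=\lambda\iint_{E_{\gamma,\lambda}(f,\Om)}|x-y|^{\gamma-n}\,dx\,dy.
\]
These functionals come from Brezis--Van Schaftingen--Yung \cite{BVY} when $\gamma=n$, and from
Brezis--Seeger--Van Schaftingen--Yung \cite{BSVY1,BSVY2} in general. Their behavior as
$\lambda\to\infty$ involves the constant
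\[
C_n:=\int_{\mathbb S^{n-1}}|\sigma_1|\,d\mathcal H^{n-1}(\sigma),
\]
and it distinguishes between the absolutely continuous part $D^af$ of the derivative and the
Cantor and jump parts $D^cf$ and $D^jf$.
Picenni \cite{Pic} bounded the liminf from below with the optimal coefficients for $D^af$ and
$D^jf$, and a smaller one for $D^cf$. Lahti \cite[Theorem 1.1]{Lah} then proved the following.

\begin{theorem}\label{thm:main}
Suppose that $\gamma>0$, that $\Om\subset\R^n$ is open, and that $f\in L^1_{\loc}(\Om)$ satisfies
$\Var(f,\Om)<\infty$. Then
\[
\liminf_{\lambda\to\infty}F_{\gamma,\lambda}(f,\Om)
\ge\frac{C_n}{\gamma}|D^af|(\Om)+\frac{C_n}{\gamma+1}|D^cf|(\Om)+\frac{C_n}{\gamma+1}|D^jf|(\Om).
\]
\end{theorem}

None of the three coefficients can be increased; see \cite{Lah,Pic}.

The difficulty lies in the case $n=1$. Lahti first treats increasing step functions, by an
induction on the jumps that rests on a three-case computation. A continuity lemma extends the
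estimate to monotone functions. A Vitali covering and the weak-type upper bound of
\cite[Theorem 1.4]{BSVY2} extend it to BV functions. Finally, a separate estimate for $D^af$ is
proved and combined with the first one by localization.

Later lower bounds for the $\Gamma$-liminf in $L^1_{\loc}$ \cite{DYYZ,GP,LYYYZ} have a single
coefficient, non-sharp or implicit, in front of the whole variation, and so they do not give
Theorem \ref{thm:main}. Lahti and Li have identified its right-hand side as the $\Gamma$-limit under
area-strict convergence; we know that result only through the account in
\cite[Section 1.1]{Pic2}. We are not aware of an earlier simplification of the proof in \cite{Lah}.

Our proof uses none of the steps listed above. Let $v(y):=|Df|((-\infty,y])$. In the double
integral over $x<y$, we replace $x$ by the variable
\[
s=v(y)-\lambda(y-x)^{1+\gamma},
\]
which we view as a level of $v$. In the limit, almost every level contributes at least
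$2/(\gamma+1)$, because $v$ is increasing. The same formula gives $2/\gamma$ if $v$ is
differentiable at the point where it crosses the level. Integration over the levels finishes the
proof.

The closest earlier argument is Picenni's. The radius $\ell$ in \eqref{eq:ell} below is a variant
of the stopping radius that he uses for the Cantor part in \cite[Section 2.1]{Pic}. He then selects
disjoint regions by a covering lemma, with a loss in the constant; the change of variables makes
such a selection unnecessary. Parametrizing a function by its variation is a classical device,
and the passage to higher dimensions is the same slicing argument as in \cite{AGMP,Lah,Pic}.

\section{Preliminaries}

We write $\mathcal L^1$ for Lebesgue measure on $\R$ and $\mathbbm 1_A$ for the characteristic
function of $A$. ``Increasing'' is meant in the weak sense, and derivatives are required to be
finite. When Fatou's lemma is used as $\lambda\to\infty$, it is applied along an arbitrary
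sequence. We use Lebesgue's two classical theorems: an increasing function is differentiable a.e.,
and a.e.\ point is a Lebesgue point of a given bounded measurable function.

We also need the following standard facts from \cite{AFP}. For $f\in L^1_{\loc}(\Om)$, the condition
$\Var(f,\Om)<\infty$ means that the distributional derivative $Df$ is a finite $\R^n$-valued Radon
measure. Its singular part is $D^sf=D^cf+D^jf$, and
\[
|Df|=|D^af|+|D^sf|,\qquad |D^sf|=|D^cf|+|D^jf|.
\]
Changing $f$ on a null set does not affect $F_{\gamma,\lambda}(f,\Om)$, so we take $f$ to be Borel.
If $\Om\subset\R$ is an interval, we take the right-continuous representative, for which
\begin{equation}\label{eq:repr}
f(y)-f(x)=Df((x,y])\quad\textrm{for all }x<y\textrm{ in }\Om;
\end{equation}
see \cite[Section 3.2]{AFP}.

For $n\ge2$, $\sigma\in\mathbb S^{n-1}$, and $p$ in the hyperplane $\sigma^\perp$, set
$f_{\sigma,p}(t):=f(p+t\sigma)$ on $\Om_{\sigma,p}:=\{t\in\R\colon p+t\sigma\in\Om\}$.
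Integrals in $p$ and $\sigma$ are taken with respect to the Hausdorff measure $\mathcal H^{n-1}$.
The slicing theorem \cite[Section 3.11]{AFP}, applied on an exhaustion of $\Om$ by relatively
compact open sets, states that for every $\sigma$ we have
$\Var(f_{\sigma,p},\Om_{\sigma,p})<\infty$ for a.e.\ $p$, and
\begin{equation}\label{eq:slicing}
\int_{\sigma^\perp}|D^{*}f_{\sigma,p}|(\Om_{\sigma,p})\,dp=|D^{*}f\cdot\sigma|(\Om),
\qquad *\in\{a,s\}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

To begin with, let $\Om\subset\R$ be an open interval and suppose that $0<m:=|Df|(\Om)<\infty$.
Extend $Df$ by zero to $\R$, and define the variation function and its generalized inverse by
\[
v(x):=|Df|((-\infty,x]),\quad x\in\R,
\qquad
z(s):=\sup\{x\in\R\colon v(x)\le s\},\quad 0<s<m.
\]
Both functions are increasing, $z$ takes its values in $\Om$, and
\begin{equation}\label{eq:crossing}
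v(x)\le s<v(y)\quad\textrm{whenever }x<z(s)<y.
\end{equation}
Since $v$ is right-continuous, we have $s<v(x)\Rightarrow z(s)\le x\Rightarrow s\le v(x)$.
Hence $z^{-1}((x,y])$ is the interval $(v(x),v(y))$, up to its end points, and so
\begin{equation}\label{eq:push}
\mathcal L^1(z^{-1}(B))=|Df|(B)\quad\textrm{for every Borel set }B\subset\R.
\end{equation}
For each level $s\in(0,m)$, consider the increasing function
\[
w_s(t):=v(z(s)+t)-s\in(0,m),\qquad t>0.
\]

\begin{lemma}\label{lem:levels}
Almost every $s\in(0,m)$ satisfies
\[
\textup{(a)}\quad \liminf_{t\searrow0}\frac{w_s(t)}{t}>0,
\qquad\qquad
\textup{(b)}\quad \lim_{x\nearrow z(s),\ y\searrow z(s)}\frac{|f(y)-f(x)|}{v(y)-v(x)}=1.
\]
\end{lemma}

\begin{proof}
Write $Df=\xi|Df|$ with a Borel function $\xi\colon\R\to\{-1,1\}$. Almost every $s$ is both a point
of differentiability of $z$ and a Lebesgue point of $\xi\circ z$. Fix such an $s$.

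(a) We can assume that $w_s(t)\to0$ as $t\searrow0$, as otherwise the claim is obvious. For small
$t$, the definition of $z$ gives $z(s+w_s(t))\ge z(s)+t$. Thus
$\limsup_{t\searrow0}t/w_s(t)\le z'(s)<\infty$.

(b) If $v$ jumps at $z(s)$, then the numerator and the denominator both tend to
$|Df|(\{z(s)\})>0$. Otherwise, by \eqref{eq:crossing}, the intervals $[v(x),v(y)]$ contain $s$ and
shrink to it. Then \eqref{eq:repr} and \eqref{eq:push} give
\[
\frac{f(y)-f(x)}{v(y)-v(x)}
=\frac{1}{v(y)-v(x)}\int_{v(x)}^{v(y)}\xi\circ z\,d\mathcal L^1\to\xi(z(s))=\pm1.\qedhere
\]
\end{proof}

As $C_1=2$, the next proposition is the case $n=1$ of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:1d}
If $\gamma>0$, $\Om\subset\R$ is open, and $f\in L^1_{\loc}(\Om)$ satisfies $\Var(f,\Om)<\infty$, then
\[
\liminf_{\lambda\to\infty}F_{\gamma,\lambda}(f,\Om)
\ge\frac{2}{\gamma}|D^af|(\Om)+\frac{2}{\gamma+1}|D^sf|(\Om).
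\]
\end{proposition}

\begin{proof}
We have $F_{\gamma,\lambda}(f,\Om)\ge\sum_kF_{\gamma,\lambda}(f,\Om_k)$, where the $\Om_k$ are the
components of $\Om$. By Fatou's lemma for sums, we can therefore assume that $\Om$ is an interval.
We can also assume that $m>0$, and use the notation above. Fix $0<\theta<1$ and write
$E:=E_{\gamma,\theta\lambda}(f,\Om)$. By symmetry,
\[
F_{\gamma,\theta\lambda}(f,\Om)
=2\theta\lambda\int_{\R}\int_{-\infty}^{y}\mathbbm 1_E(x,y)\,(y-x)^{\gamma-1}\,dx\,dy.
\]
In the inner integral, where $y$ is fixed, we make the smooth substitution
\[
s=v(y)-\lambda(y-x)^{1+\gamma}\in(-\infty,v(y)),
\qquad
\lambda(y-x)^{\gamma-1}\,dx=\frac{1}{\gamma+1}\,\frac{ds}{y-x}.
\]
By \eqref{eq:crossing}, the new domain of integration contains all $(s,y)$ with $0<s<m$ and
$y=z(s)+t$, $t>0$. For these, the distance $y-x$ equals
\[
r(t)=r_{s,\lambda}(t):=\left(\frac{w_s(t)}{\lambda}\right)^{1/(1+\gamma)}.
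\]
Discarding the rest of the domain and using Tonelli's theorem, we obtain
\begin{equation}\label{eq:levels}
\begin{gathered}
F_{\gamma,\theta\lambda}(f,\Om)\ge\frac{2\theta}{\gamma+1}\int_0^mI_\lambda(s)\,ds,\\
\textrm{where}\quad
I_\lambda(s):=\int_0^\infty\mathbbm 1_E\big(z(s)+t-r(t),\,z(s)+t\big)\,\frac{dt}{r(t)}.
\end{gathered}
\end{equation}

Fix a level $s$ satisfying (a) and (b) of Lemma \ref{lem:levels}, and let
\begin{equation}\label{eq:ell}
\ell=\ell_{s,\lambda}:=\inf\{t>0\colon r(t)\le t\}.
\end{equation}
Since $\gamma>0$, property (a) gives $r(t)>t$ for small $t$, and so $\ell>0$. Since $w_s<m$, we have
$\ell\le(m/\lambda)^{1/(1+\gamma)}$, and so $\ell\to0$ as $\lambda\to\infty$. Since $r$ is increasing,
\begin{equation}\label{eq:chain}
t<r(t)\le r(\ell)\le\ell\quad\textrm{for all }0<t<\ell.
\end{equation}
For these $t$, the points $x:=z(s)+t-r(t)$ and $y:=z(s)+t$ thus satisfy
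\[
z(s)-\ell<x<z(s)<y<z(s)+\ell.
\]
If $\lambda$ is large enough, depending on $s$ and $\theta$ but not on $t$, it follows that
$x,y\in\Om$ and, by (b) and \eqref{eq:crossing}, that
\begin{equation}\label{eq:in E}
|f(y)-f(x)|>\theta\,(v(y)-v(x))\ge\theta\,(v(y)-s)=\theta\lambda(y-x)^{1+\gamma}.
\end{equation}
This says that $(x,y)\in E$. Substituting $t=\tau\ell$ and using $\ell\ge r(\ell)$, we get for all
large $\lambda$
\begin{equation}\label{eq:key}
I_\lambda(s)\ge\int_0^\ell\frac{dt}{r(t)}
\ge\int_0^1\frac{r(\ell)}{r(\tau\ell)}\,d\tau
=\int_0^1\left(\frac{w_s(\ell)}{w_s(\tau\ell)}\right)^{1/(1+\gamma)}d\tau\ge1.
\end{equation}

Let $G\subset\R$ be a Borel set of full Lebesgue measure at whose points $v$ is differentiable.
If $z(s)\in G$, then $v(z(s))=s$ by \eqref{eq:crossing}, so $w_s(t)/t\to v'(z(s))$ as $t\searrow0$.
This limit is positive by (a). Hence $w_s(\ell)/w_s(\tau\ell)\to1/\tau$ as $\lambda\to\infty$, and
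Fatou's lemma in \eqref{eq:key} yields
\begin{equation}\label{eq:key ac}
\liminf_{\lambda\to\infty}I_\lambda(s)\ge\int_0^1\tau^{-1/(1+\gamma)}\,d\tau=1+\frac1\gamma.
\end{equation}
By \eqref{eq:push}, the levels with $z(s)\in G$ form a set of measure $|Df|(G)\ge|D^af|(\Om)$.
Now we apply Fatou's lemma in \eqref{eq:levels}, with \eqref{eq:key ac} for these levels and
\eqref{eq:key} for the others:
\begin{align*}
\liminf_{\lambda\to\infty}F_{\gamma,\lambda}(f,\Om)
&\ge\frac{2\theta}{\gamma+1}\left(|Df|(\Om)+\frac1\gamma|D^af|(\Om)\right)\\
&=\theta\left(\frac2\gamma|D^af|(\Om)+\frac{2}{\gamma+1}|D^sf|(\Om)\right).
\end{align*}
Since $\theta<1$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge2$. Use polar coordinates $y=x+h\sigma$, and then write $x=p+t\sigma$ with
$p\in\sigma^\perp$. With $E:=E_{\gamma,\lambda}(f,\Om)$, this gives
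\begin{align*}
F_{\gamma,\lambda}(f,\Om)
&=\lambda\int_{\mathbb S^{n-1}}\int_{\sigma^\perp}\int_{\R}\int_0^\infty
\mathbbm 1_E\big(p+t\sigma,\,p+(t+h)\sigma\big)\,h^{\gamma-1}\,dh\,dt\,dp\,d\sigma\\
&=\frac12\int_{\mathbb S^{n-1}}\int_{\sigma^\perp}
F_{\gamma,\lambda}(f_{\sigma,p},\Om_{\sigma,p})\,dp\,d\sigma.
\end{align*}
From Fatou's lemma, Proposition \ref{prop:1d}, and \eqref{eq:slicing}, we deduce that
\[
\liminf_{\lambda\to\infty}F_{\gamma,\lambda}(f,\Om)
\ge\int_{\mathbb S^{n-1}}
\left(\frac1\gamma|D^af\cdot\sigma|(\Om)+\frac{1}{\gamma+1}|D^sf\cdot\sigma|(\Om)\right)d\sigma.
\]
Any finite $\R^n$-valued measure can be written as $\mu=\eta|\mu|$ with $|\eta|=1$, and then
\[
\int_{\mathbb S^{n-1}}|\mu\cdot\sigma|(\Om)\,d\sigma
=\int_\Om\int_{\mathbb S^{n-1}}|\eta\cdot\sigma|\,d\sigma\,d|\mu|=C_n|\mu|(\Om).
\]
Taking $\mu=D^af$ and $\mu=D^sf$, and recalling that $|D^sf|=|D^cf|+|D^jf|$, we obtain the theorem.
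\end{proof}

\begin{remark}
The central estimate of \cite{Lah}, for monotone functions and fixed $\lambda$, is a by-product of
the proof. If $f$ is bounded and increasing on $\Om=\R$, then $f-v$ is constant, so
\eqref{eq:in E} and \eqref{eq:key} hold for every $\lambda>0$. Applying \eqref{eq:levels} with
$\lambda/\theta$ in place of $\lambda$ and letting $\theta\to1$, we find that
\[
F_{\gamma,\lambda}(f,\R)\ge\frac{2}{\gamma+1}|Df|(\R)\quad\textrm{for all }\lambda>0.
\]
\end{remark}

\end{document}
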